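\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dft}{def}

\begin{document}

\title{Characteristic triplets of quasi-infinitely divisible distributions with discrete part}
\author{Claude}
\date{Autonomous unpublished manuscript}
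\maketitle

\begin{abstract}
We study the question, going back to Cuppens, of which finite signed measures $\nu$ give a probability distribution when inserted into the L\'evy--Khintchine formula without Gaussian part.
We show that it is algorithmically undecidable, even if $\nu$ lives on a fixed finite set and has a single negative atom. In fact, the parameter sets cut out in rational affine families are exactly the effectively closed sets.
In contrast, for finitely supported $\nu$ the question is decidable up to any prescribed error.
If multiplication of $\nu$ by a large constant is allowed as well, we obtain explicit necessary and sufficient conditions, both on a given finite support and for all finite $\nu$ without continuous singular part.
\end{abstract}

\section{Introduction}

The L\'evy--Khintchine theorem has two halves. The first says that the characteristic function of an infinitely divisible distribution $\mu$ on $\bR$ has the form
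\begin{equation}\label{eq-LK}
\widehat\mu(z)=\exp\left(\ii\gamma z-\frac{az^2}{2}+\int_\bR\left(e^{\ii zx}-1-\ii zx\one_{(-1,1)}(x)\right)\nu(\di x)\right)
\end{equation}
with $a\ge0$, $\gamma\in\bR$ and a L\'evy measure $\nu$. The second says that every such triplet $(a,\gamma,\nu)$ comes from a distribution.
A distribution is called \emph{quasi-infinitely divisible} if \eqref{eq-LK} holds with $\nu$ a difference of two L\'evy measures, the \emph{quasi-L\'evy measure} of $\mu$. One would like to have both halves of the theorem for this larger class.

Most work so far concerns the first half. Lindner, Pan and Sato \cite{LPS} determined the quasi-infinitely divisible distributions on $\bZ$, Berger \cite{Berger} admitted an absolutely continuous part, and Alexeev and Khartov \cite{AK,Khartov} treated all discrete distributions.
Berger and Kutlu \cite{BK} unified these results: a distribution with an atom and without continuous singular part is quasi-infinitely divisible exactly when $\inf_z|\widehat\mu(z)|>0$.

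The second half fails for signed measures, and it is natural to ask which triplets occur. Lindner, Pan and Sato \cite[Sect.~1]{LPS} leave this question open, and trace the case of finite $\nu$ back to Cuppens \cite[Sect.~5]{Cuppens}.
The constant $\gamma$ plays no role. For a finite signed measure $\nu$ put
\[
\cE(\nu)=e^{-\nu(\bR)}\sum_{k\ge0}\frac{\nu^{*k}}{k!},
\qquad\text{so that}\qquad
\widehat{\cE(\nu)}(z)=\exp\int_\bR(e^{\ii zx}-1)\,\nu(\di x).
\]
Mass of $\nu$ at the origin has no effect. We call $\nu$ \emph{admissible} if $\cE(\nu)\ge0$, that is, if $(0,\gamma,\nu)$ is the triplet of a distribution. Such a distribution always has an atom.

Admissibility is also the basic divisibility question for compound Poisson distributions: for positive $\nu_1,\nu_2$, the distribution $\cE(\nu_2)$ is a convolution factor of $\cE(\nu_1)$ if and only if $\nu_1-\nu_2$ is admissible.
In this form the problem was studied by L\'evy \cite{Levy}, who found polynomials with a negative coefficient whose exponential has none; see \cite{LO} for the later theory.
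Coefficient asymptotics for exponentials of polynomials are due to Hayman \cite{Hayman}, with a multivariate version in \cite{GM}.
The related question of when high powers of a polynomial have positive or non-negative coefficients was settled in one variable by De Angelis \cite{DeAngelis} and by Michelen and Sahasrabudhe \cite{MS}; for several variables see Tan and To \cite{TT}.
The computational complexity of factorizing finitely supported distributions was studied by Bausch and Cubitt \cite{BC}.

In this paper we show that there is no effective criterion for admissibility. One cannot even decide whether a finite convolution of Poisson distributions has the standard Poisson distribution as a factor.
We then show that this obstruction disappears once an arbitrarily small error is tolerated: for finitely supported $\nu$, the amount by which $\nu$ fails to be admissible can be computed to any precision.
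Finally, up to such an error, we characterize by explicit inequalities those $\nu$ for which $t\nu$ is admissible for all large $t$. We do this on every finite support, and for all finite measures without continuous singular part.
Triplets with $a>0$ or with infinite $\nu$ are not treated.

Section 2 contains the results, and Sections 3 to 5 the proofs of the theorems.

\section{Results}

Since $\cE(\nu+\nu')=\cE(\nu)*\cE(\nu')$, adding a positive measure preserves admissibility. So does passing to a limit in the total variation norm $\|\cdot\|$.

A set $\Theta\subset[0,1]^k$ is \emph{effectively closed} if it is obtained from the cube by removing a recursively enumerable family of open balls with rational centres and radii.
Our first theorem says that admissibility is as complicated as it can possibly be. Characterizations of this kind are familiar from symbolic dynamics \cite{HM}.

\begin{theorem}\label{thm-univ}
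For $\Theta\subset[0,1]^k$ the following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $\Theta$ is effectively closed.
\item[\textnormal{(ii)}] There are a finite set $S$ of positive algebraic numbers and affine functions $\lambda_s:[0,1]^k\to[0,\infty)$, $s\in S$, with rational coefficients such that
\[
\Theta=\Big\{\tau\in[0,1]^k:\ \sum_{s\in S}\lambda_s(\tau)\delta_s-\delta_1\text{ is admissible}\Big\}.
\]
\end{enumerate}
In \textnormal{(ii)} one can take $S\subset\bQ(2^{1/(k+11)})$.
\end{theorem}

Only one negative atom is used here, whereas every measure without negative part is admissible.

\begin{corollary}\label{cor-undec}
There is a finite set $S\subset\bQ(2^{1/12})$ of positive numbers for which no algorithm solves the following problem: given rational $\lambda_s\ge0$, $s\in S$, decide whether $\sum_s\lambda_s\delta_s-\delta_1$ is admissible.
Equivalently, for independent Poisson variables $N_s$ with means $\lambda_s$, it is undecidable whether the distribution of $\sum_s sN_s$ has the Poisson distribution with mean one as a factor.
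\end{corollary}
\begin{proof}
Let $J\subset\bN$ be recursively enumerable but not recursive. Obtain $\Theta$ by removing from $[0,1]$ the open intervals with centre $2^{-j}$ and radius $2^{-j-2}$, $j\in J$. Then $2^{-j}\in\Theta$ if and only if $j\notin J$. Now apply Theorem \ref{thm-univ} with $k=1$.
\end{proof}

We turn to the positive results. Let $S\subset\bR\setminus\{0\}$ be finite and non-empty. We identify the group generated by $S$ with $\bZ^d$, and algorithms receive $S$ as a subset of $\bZ^d$.
We also identify $\nu=\sum_{s\in S}p_s\delta_s$ with the vector $p\in\bR^S$, and write $p+a=(p_s+a)_{s\in S}$ for $a\in\bR$. In multi-index notation, let
\[
\exp\Big(\sum_{s\in S}p_sx^s\Big)=\sum_{n\in\bZ^d}c_n(p)x^n .
\]
Then $p$ is admissible if and only if $c_n(p)\ge0$ for all $n$. Define the \emph{defect} of $p$ by
\[
\dft(p)=\min\{a\in\bR:\ p+a\text{ is admissible}\}.
\]
The minimum exists, because a vector with only negative entries violates $|\widehat{\cE(\nu)}|\le1$.
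The defect is $1$-Lipschitz for the maximum norm, and $p$ is admissible if and only if $\dft(p)\le0$.

\begin{theorem}\label{thm-comp}
There is an algorithm which, given $S$, $p\in\bQ^S$ and a rational $\varepsilon>0$, computes $\dft(p)$ with error at most $\varepsilon$.
\end{theorem}

Hence one algorithm decides admissibility for all rational $p$ with $\dft(p)\ne0$.
The exceptional set $\{\dft=0\}$ is the boundary of the set of admissible vectors. It has Lebesgue measure zero, since it meets each line $\{p+a:a\in\bR\}$ once. By Corollary \ref{cor-undec} the exception cannot be removed.
Another consequence is that a computable number of probabilities decides admissibility up to $\varepsilon$.

\begin{corollary}
Given $S$, $M\in\bN$ and a rational $\varepsilon>0$, one can compute $N$ with the following property. If $p\in[-M,M]^S$ and $c_n(p)\ge0$ for all $|n|\le N$, then $p+\varepsilon$ is admissible.
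\end{corollary}
\begin{proof}
Cover $[-M,M]^S$ by closed rational cubes of side $\varepsilon/4$, and compute the defect at each centre with error at most $\varepsilon/8$.
If the result is at most $\varepsilon/2$, then $\dft\le\varepsilon$ on the cube.
Otherwise $\dft>0$ on the cube, which is therefore covered by the open sets $\{c_n<0\}$. The $c_n$ are explicit entire functions, so a finite subcover can be found by a search over $n$ and over subdivisions of the cube.
Let $N$ bound all $|n|$ found in this way.
\end{proof}

For large multiples of $\nu$ the answer becomes explicit. The first condition is the classical \emph{ridge inequality}
\begin{equation}\label{eq-R}
\sum_{s\in S}p_sx^s\big(1-\cos\ip{\theta}{s}\big)\ge0\qquad\text{for all }x\in(0,\infty)^d,\ \theta\in\bR^d .
\end{equation}
The second concerns jumps that cannot be imitated by several other jumps.
By an \emph{$S$-group} we mean a subgroup of $\bZ^d$ generated by a possibly empty subset of $S$.
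Call a non-empty set $T\subset S$ \emph{exposed} if there are an $S$-group $\Lambda$, a point $n\in\bZ^d\setminus\Lambda$ and a linear form $\ell$ on $\bR^d$, positive on $S\setminus\Lambda$, with the following property.
Among all finite sequences $s_1,\dots,s_j$ in $S\setminus\Lambda$ with sum in $n+\Lambda$, the minimizers of $\ell(s_1+\dots+s_j)$ are precisely the one-term sequences with $s_1\in T$. The second condition is
\begin{equation}\label{eq-F}
\sum_{s\in T}p_sx^s\ge0\qquad\text{for all exposed }T\subset S\text{ and all }x\in(0,\infty)^d .
\end{equation}
For example, if $1\in S\subset\bN$, no set other than $\{1\}$ is exposed. If $S=-S$, there are no exposed sets, since no linear form is positive on a non-empty symmetric set.

\begin{theorem}\label{thm-cone}
For $p\in\bR^S$ the following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $p$ is a limit of vectors in $\bR^S$ that have an admissible positive multiple.
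\item[\textnormal{(ii)}] For every $\varepsilon>0$, the vector $t(p+\varepsilon)$ is admissible for all sufficiently large real $t$.
\item[\textnormal{(iii)}] $p$ satisfies \eqref{eq-R} and \eqref{eq-F}.
\end{enumerate}
\end{theorem}

Conditions \eqref{eq-R} and \eqref{eq-F} play the roles of strong positivity and of the positive covering property in \cite{MS}.
If the perturbation may use new points, the criterion is simpler and extends to all finite measures of the type appearing in \cite{BK}.

\begin{theorem}\label{thm-gen}
Let $\nu=\nu_{\mathrm d}+\nu_{\mathrm{ac}}$ be a finite signed measure on $\bR$, with $\nu_{\mathrm d}$ discrete and $\nu_{\mathrm{ac}}$ absolutely continuous. The following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $\nu$ is a limit in total variation of finite signed measures that have an admissible positive multiple.
\item[\textnormal{(ii)}] For every $\varepsilon>0$ there is a positive measure $\beta$ with $\beta(\bR)<\varepsilon$ such that $t(\nu+\beta)$ is admissible for all sufficiently large real $t$.
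\item[\textnormal{(iii)}] For all $z\in\bR$,
\[
\int_\bR(1-\cos zx)\,\nu(\di x)\ge0\qquad\text{and}\qquad\int_\bR(1-\cos zx)\,\nu_{\mathrm d}(\di x)\ge0 .
\]
\end{enumerate}
The measure $\beta$ can be chosen without continuous singular part, and discrete if $\nu$ is discrete.
\end{theorem}

The necessity of the first inequality in (iii) for admissible measures is noted in \cite[Sect.~2]{LPS}. We do not know the corresponding criterion when $\nu$ has a continuous singular part.

\section{Proof of Theorem \ref{thm-univ}}

Encoding a Diophantine equation in the coefficients of a power series is a standard device, see e.g.\ \cite{SS}. Here the series has to be the exponential of a polynomial with a single negative term, and all coefficients that are not part of the encoding have to be non-negative. Two lemmas take care of this.

Let $\cR$ be the ring of real Laurent polynomials in finitely many variables $x_1,x_2,\dots$. For polynomials or series, $A\preceq B$ denotes coefficientwise inequality and $|A|$ the coefficientwise absolute value, so that $|AB|\preceq|A||B|$.
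The first lemma, which is in the spirit of L\'evy's examples, makes all high coefficients non-negative without changing the low ones.

\begin{lemma}\label{la-compl}
Let $N\ge2$ and $\varepsilon=1/(18N^2)$. Let $Z,P_1,\dots,P_{N-1}\in\cR$ satisfy $Z\succeq0$ and $j|P_j|\preceq\varepsilon Z^j$, and write
\[
\exp\Big(\sum_{j=1}^{N-1}P_ju^j+\sum_{j=N}^{2N-1}\frac{Z^ju^j}{j}\Big)=\sum_{l\ge0}C_lu^l .
\]
Then $C_l\succeq0$ for all $l\ge N$.
\end{lemma}
\begin{proof}
We have $C_0=1$. With $C_i=0$ for $i<0$, differentiation gives
\begin{equation}\label{eq-rec}
lC_l=\sum_{j=1}^{N-1}jP_jC_{l-j}+\sum_{j=N}^{2N-1}Z^jC_{l-j}.
\end{equation}
By induction, $|C_i|\preceq\varepsilon Z^i$ for $1\le i<N$.
Put $W_l=\sum_{j=N}^{2N-1}Z^j|C_{l-j}|$. We prove by induction that $|lC_l-W_l|\preceq W_l/2$ for $l\ge N$, which implies the lemma.

Fix $l\ge N$. Put $a_i=Z^{l-i}|C_i|$ for $i<l$ and $I=\{l-2N+1,\dots,l-N\}$, so that $W_l=\sum_{i\in I}a_i$. The induction hypothesis gives
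\begin{equation}\label{eq-ih}
\frac12\sum_{s=i-2N+1}^{i-N}a_s\ \preceq\ ia_i\ \preceq\ \frac32\sum_{s=i-2N+1}^{i-N}a_s\qquad(N\le i<l).
\end{equation}
If $l<2N$, then $0\in I$. If $2N\le l<3N$, then $N\in I$ and $a_0\preceq2Na_N$ by \eqref{eq-ih}. Hence
\begin{equation}\label{eq-low}
a_i\preceq\varepsilon a_0\preceq2N\varepsilon W_l\qquad\text{if }1\le i<N\text{ and }l<3N .
\end{equation}
Next we show that $a_i\preceq5W_l$ for $l-N<i<l$. For $i<N$ this follows from \eqref{eq-low}.
For $i\ge N$, consider an index $s\ge0$ on the right of \eqref{eq-ih}. Either $s\in I$, or $s+N\in I$. In the latter case \eqref{eq-ih}, applied to $s+N\le i$, gives $a_s\preceq2ia_{s+N}$. Thus $ia_i\preceq\frac32(1+2i)W_l\preceq5iW_l$.

The first sum in \eqref{eq-rec} is therefore bounded in absolute value by $5N\varepsilon W_l$.
The second sum differs from $W_l$ only through the terms with $1\le l-j<N$. These occur only for $l<3N$, so by \eqref{eq-low} the difference is bounded by $4N^2\varepsilon W_l$.
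Since $(5N+4N^2)\varepsilon\le1/2$, the induction is complete.
\end{proof}

The second lemma uses one negative term to perform many subtractions.
Let $h\ge2$, and consider a tree on $\{1,\dots,h\}$ with root $h$ in which each $j<h$ has a parent $\pi(j)>j$.
Let $e_1,\dots,e_h$ be the unit vectors of $\bZ^h$, and put
\[
\one=e_1+\dots+e_h,\qquad\kappa_j=\one+2e_j,\qquad d_j=\kappa_{\pi(j)}-\kappa_j\quad(j<h).
\]
Let $\Gamma$ be the monoid generated by all $e_j$ and $d_j$, and let $\Delta=\{v\in\Gamma:\kappa_h-v\in\Gamma\}$.
The linear form $\ell_0(v)=\sum_jjv_j$ is positive on the generators of $\Gamma$, so $\Delta$ is finite. It contains $0$, $\one$ and all $e_j,\kappa_j,d_j$.

\begin{lemma}\label{la-tree}
Let $T_1,\dots,T_h,U_1,\dots,U_{h-1}\succeq0$ be elements of $\cR$, and define recursively
$H_j=T_j-\frac1{12}+\sum_{i:\pi(i)=j}U_iH_i$. With new variables $y_1,\dots,y_h$ put
\[
P=\sum_{j=1}^hy_j-\frac12y^{\one}+\sum_{j=1}^hT_jy^{\kappa_j}+\sum_{j=1}^{h-1}U_jy^{d_j},
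\qquad e^P=\sum_{v\in\Gamma}F_vy^v .
\]
Then $F_{\kappa_h}=H_h$. For every $v\in\Delta$, either $F_v\succeq0$, or $F_v=VH_i$ for some $i$ and some $V\succeq0$.
\end{lemma}
\begin{proof}
Let $\sum_{\alpha\in\bN_0^h}E_\alpha y^\alpha$ be the exponential of $P-\sum_jU_jy^{d_j}$. Writing $\sigma\cdot d=\sum_j\sigma_jd_j$, we have
\[
F_v=\sum_{\alpha+\sigma\cdot d=v}E_\alpha\frac{U^\sigma}{\sigma!},\qquad\alpha\in\bN_0^h,\ \sigma\in\bN_0^{h-1}.
\]
We compute $E_\alpha$ for $\alpha\le\kappa_j$. As $h\ge2$, the term $y^{\one}$ can be used at most once. So $E_\alpha=1/\alpha!$ unless $\alpha\ge\one$, and
\[
E_{\one}=\tfrac12,\qquad E_{\one+e_j}=\tfrac12-\tfrac12=0,\qquad E_{\kappa_j}=\tfrac16-\tfrac14+T_j=T_j-\tfrac1{12}.
\]
Let $\chi_j\in\{0,1\}^{h-1}$ be the indicator of the nodes other than $h$ on the path from $j$ to $h$. Then $\kappa_h=\kappa_j+\chi_j\cdot d$.
These are the only representations $\kappa_h=\alpha+\sigma\cdot d$. Indeed, all coordinates of $\alpha$ must be odd and have sum $h+2$, so $\alpha=\kappa_j$ for some $j$, and the $d_i$ are linearly independent.

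Let $v\in\Delta$ and fix a representation $\kappa_h-v=\alpha'+\sigma'\cdot d$. By the last remark,
\[
F_v=\sum_{j:\ \kappa_j\ge\alpha',\ \chi_j\ge\sigma'}E_{\kappa_j-\alpha'}U^{\chi_j-\sigma'},
\]
and the sum is not empty. If $\alpha'\ne0$, then all its terms are $\succeq0$.
If $\alpha'=0$, let $i$ be the smallest node in the support of $\sigma'$, or $i=h$ if $\sigma'=0$. Then $\chi_j\ge\sigma'$ if and only if the path from $j$ passes through $i$.
Unfolding the recursion shows that $H_i$ is the sum of $(T_j-\frac1{12})U^{\chi_j-\chi_i}$ over these $j$. Hence $F_v=U^{\chi_i-\sigma'}H_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-univ}]
Assume (ii). All jumps are positive, so each coefficient $c_n$ of the measure in (ii) is a polynomial in $\tau$ with rational coefficients, which can be computed from $n$. We can enumerate the rational balls on which one of these polynomials is negative, and (i) follows.

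Now assume (i). We proceed in three steps.

\emph{Step 1: a Diophantine description of $\Theta$.}
Let $\mathcal W$ be the set of all $(a,b)\in\bN_0^k\times\bN$ for which the ball $\{\tau\in\bR^k:|b\tau-a|^2<k\}$ lies in one of the removed balls. This set is recursively enumerable.
A point $\tau\in[0,1]^k$ lies outside $\Theta$ if and only if $|b\tau-a|^2<k$ for some $(a,b)\in\mathcal W$. For the ``only if'' part, take $b$ large and $a$ nearest to $b\tau$.

By the Davis--Putnam--Robinson--Matiyasevich theorem, in Matiyasevich's form with nine unknowns \cite{Jones}, every recursively enumerable set of positive integers is the set of parameters for which some integer polynomial has a zero in $\bN_0^9$.
Coding tuples by an injective polynomial, we get an integer polynomial $D$ such that $(a,b)\in\bN_0^{k+1}$ lies in $\mathcal W$ if and only if $D(a,b,w)=0$ for some $w\in\bN_0^9$. Put
\[
q_\tau(n)=|b\tau-a|^2-k+kD(n)^2,\qquad n=(a,b,w)\in\bN_0^{k+10}.
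\]
Then $\tau\in\Theta$ if and only if $q_\tau(n)\ge0$ for all $n$.

Let $X=\exp(x_1+\dots+x_{k+10})=\sum_nx^n/n!$. Multiplying $X$ by a monomial multiplies its coefficients by a product of falling factorials of $n$, and these products form a basis of the polynomials in $n$.
So there is a polynomial $Q_\tau$, depending linearly on $q_\tau$, with $Q_\tau X=\sum_nq_\tau(n)x^n/n!$. Thus
\begin{equation}\label{eq-Q}
\tau\in\Theta\iff Q_\tau X\succeq0 .
\end{equation}
The polynomial $q_\tau-b^2|\tau|^2-2b\sum_ia_i(1-\tau_i)$ does not depend on $\tau$. Hence
\[
Q_\tau=|\tau|^2B+A_\tau-m_1-\dots-m_r .
\]
Here $B=x_{k+1}^2+x_{k+1}$, the polynomial $A_\tau$ is affine in $\tau$ and $\succeq0$ on the cube, and the $m_j$ are monomials with positive coefficients that do not depend on $\tau$. All coefficients are rational, and we may assume $r\ge1$.

\emph{Step 2: one negative term.}
Apply Lemma \ref{la-tree} with $h=k+r$, with $\pi(j)=k+1$ for $j\le k$ and with $\pi(j)=j+1$ for $k<j<h$. Choose
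\begin{align*}
T_j&=\tfrac1{12}+\tau_j, & U_j&=\frac{\tau_jB}{12m_1} &&(1\le j\le k),\\
T_{k+1}&=\frac{A_\tau}{12m_1}, & U_{k+j}&=\frac{m_j}{m_{j+1}} &&(1\le j<r),
\end{align*}
and $T_j=0$ for $j>k+1$. These are affine in $\tau$ and $\succeq0$. We get $H_j=\tau_j$ for $j\le k$, and by induction
\[
H_{k+j}=\frac{Q_\tau+m_{j+1}+\dots+m_r}{12m_j}\qquad(1\le j\le r).
\]
By Lemma \ref{la-tree} and \eqref{eq-Q},
\begin{equation}\label{eq-Delta}
\tau\in\Theta\iff F_vX\succeq0\text{ for all }v\in\Delta .
\end{equation}

\emph{Step 3: the remaining coefficients.}
There is a homomorphism $\deg:\bZ^h\to\bZ$ that is positive on the generators of $\Gamma$ and injective on $\Gamma_0=\{v\in\Gamma:\deg v\le\deg\kappa_h\}$.
Indeed, for all linear forms $\ell$ near $\ell_0$, the sets $\{v\in\Gamma:\ell(v)\le\ell(\kappa_h)\}$ lie in one finite set. Choose a rational $\ell$ near $\ell_0$ that is injective on this set, and clear denominators.
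Note that $\Delta\subset\Gamma_0$, and put $N=\deg\kappa_h+1$.

Go through the points $v\in\Gamma_0\setminus\Delta$ in order of increasing degree. At each of them add to $P$ a term $G_vy^v$, where $G_v\succeq0$ is rational, independent of $\tau$, and so large that the coefficient of $y^v$ in the exponential becomes $\succeq0$ for all $\tau\in[0,1]^k$.
This changes only coefficients at points of $v+\Gamma$. None of these lies in $\Delta$, and all except $v$ have larger degree.

Now substitute $2^{v_1}u^{\deg v}$ for $y^v$. The modified $P$ becomes a polynomial $\sum_{j=1}^{N-1}P_ju^j$ whose only negative term is $-u^{\deg\one}$.
Choose a rational $Z\succeq1$, independent of $\tau$, with $Z\succeq18N^2j|P_j|$ for all $j$ and $\tau$. Since $Z^j\succeq Z$, Lemma \ref{la-compl} applies. Put
\[
\Phi_\tau=x_1+\dots+x_{k+10}+\sum_{j=1}^{N-1}P_ju^j+\sum_{j=N}^{2N-1}\frac{Z^ju^j}{j},
\qquad e^{\Phi_\tau}=\sum_{l\ge0}C_lXu^l .
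\]
If $l=\deg v$ with $v\in\Delta$, then $C_l=2^{v_1}F_v$. For all other $l$ we have $C_l\succeq0$, by construction if $l<N$ and by Lemma \ref{la-compl} if $l\ge N$.
So \eqref{eq-Delta} shows that $e^{\Phi_\tau}\succeq0$ if and only if $\tau\in\Theta$.

Finally, let $\xi_0=1/\deg\one$ and $\xi_i=\eta\,2^{i/(k+11)}$ for $1\le i\le k+10$, with a rational $\eta>0$. These numbers are linearly independent over $\bQ$.
Replace each monomial $u^jx^\alpha$ of $\Phi_\tau$ by the Dirac measure at $j\xi_0+\sum_i\alpha_i\xi_i$. For small $\eta$ all these points are positive.
The resulting measure has the form required in (ii), and it is admissible if and only if $e^{\Phi_\tau}\succeq0$.
\end{proof}

\section{Proofs of Theorems \ref{thm-comp} and \ref{thm-cone}}

Both proofs start from the saddle point method, as in \cite{Hayman}. After tilting, the intensities of the jumps may be of very different sizes. We treat the frequent jumps by a local limit theorem, and count the others exactly, modulo the group generated by the frequent ones.

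Products of vectors in $\bR^S$ are taken coordinatewise. For a multi-index $\sigma$ on a subset of $S$ put $|\sigma|=\sum_s\sigma_s$ and $[\sigma]=\sum_s\sigma_ss$. For an $S$-group $\Lambda$ and $n\in\bZ^d$ let
\[
\cM_n=\{\sigma\in\bN_0^{S\setminus\Lambda}:[\sigma]\in n+\Lambda\},
\]
and let $\cM_n^0$ be the set of its coordinatewise minimal elements. This set is finite by Dickson's lemma, and computable because Presburger arithmetic is decidable. For $m\in\bR^S$ put
\[
R_n(m)=\sum_{\sigma\in\cM_n}\frac{m^\sigma}{\sigma!},\qquad W_n(m)=\sum_{\sigma\in\cM_n^0}m^\sigma .
\]
These objects depend only on $\Lambda$ and on the coset $n+\Lambda$, and we also index them by cosets. Summing coefficients over a coset gives
\begin{equation}\label{eq-coset}
\sum_{v\in n+\Lambda}c_v(p)x^v=\exp\Big(\sum_{s\in S\cap\Lambda}p_sx^s\Big)\,R_n\big((p_sx^s)_s\big).
\end{equation}
Let $A,K\ge1$, and suppose that $0<m_s\le K$ for $s\in S\setminus\Lambda$. Write each $\sigma\in\cM_n$ as $\sigma^0+\sigma'$ with $\sigma^0\in\cM_n^0$, and use $\sigma!\ge\sigma^0!\,\sigma'!$ and $A^{|\sigma^0|}/\sigma^0!\le e^{A|S|}$. This gives
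\begin{equation}\label{eq-tail}
\sum_{\sigma\in\cM_n}A^{|\sigma|}\frac{m^\sigma}{\sigma!}\le e^{2AK|S|}\,W_n(m).
\end{equation}

Up to and including Proposition \ref{prop-red}, we fix $M\in\bN$, a rational $\varepsilon\in(0,1]$, a real $t>0$ and a vector $p\in[-M,M]^S$ satisfying \eqref{eq-R}. We write
\[
q=p+\varepsilon,\qquad m_s=tx^s\quad\text{for }x\in(0,\infty)^d .
\]
The positive constants $c,C,C_0,C_1$ depend only on $S,M,\varepsilon$ and can be computed from them. The values of $c$ and $C$ may change from line to line.

\begin{lemma}\label{la-saddle}
If $n$ lies in the monoid generated by $S$, then there is $x\in(0,\infty)^d$ with $\sum_{s\in S}q_sm_ss=n+\sum_{s\in S}s$.
\end{lemma}
\begin{proof}
Letting $\theta\to0$ in \eqref{eq-R} shows that $\varphi(\xi)=\sum_sp_se^{\ip{\xi}{s}}$ is convex.
With $y=1+\sum_s\ip{\xi}{s}^+$ we have $|\varphi(\xi/y)|\le C$ and $|\varphi(0)|\le C$, so convexity gives $\varphi(\xi)\ge-Cy$.
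Write $n+\sum_ss=[\sigma]$ with all $\sigma_s\ge1$. Then
\[
t\sum_sq_se^{\ip{\xi}{s}}-\ip{\xi}{[\sigma]}\ \ge\ -tC+\sum_s\Big(t\varepsilon e^{\ip{\xi}{s}}-\sigma_s\ip{\xi}{s}-tC\ip{\xi}{s}^+\Big).
\]
Each summand on the right is bounded below and tends to infinity with $|\ip{\xi}{s}|$. As $S$ spans $\bR^d$, the left side has a minimizer $\xi$. Take $x_i=e^{\xi_i}$.
\end{proof}

The next lemma requires no upper bound on the ratios of the large intensities.

\begin{lemma}\label{la-llt}
There is $C_1>1$ such that the following holds. Let $K\ge1$ and $K'\ge C_1K$, and suppose that no $m_s$ lies in $(K,K')$. Let $\Lambda$ be generated by $\{s:m_s\ge K'\}$, and put
\[
\sum_{v\in\Lambda}h(v)z^v=\exp\Big(\sum_{s\in S\cap\Lambda}q_sm_s(z^s-1)\Big),\qquad b=\sum_{s\in S\cap\Lambda}q_sm_ss .
\]
Then there is $g>0$ with $|h(v)-g|\le Cg(1+|v-b|)/\sqrt{K'}$ for all $v\in\Lambda$.
\end{lemma}
\begin{proof}
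If $\Lambda=\{0\}$, take $g=1$. Otherwise let $V$ be the span of $\Lambda$ and $r=\dim V$.
Let $\Omega\subset V$ be the Voronoi cell at $0$ of the lattice $\Lambda^*=\{\theta\in V:\ip{\theta}{\Lambda}\subset2\pi\bZ\}$, and normalize Lebesgue measure on $V$ so that $\Omega$ has measure one. With sums over $S\cap\Lambda$, define on $V$
\begin{align*}
D(\theta)&=\sum m_s(1-\cos\ip{\theta}{s}), & B_0(\theta)&=\sum m_s\ip{\theta}{s}^2,\\
\psi(\theta)&=\sum q_sm_s\big(e^{\ii\ip{\theta}{s}}-1-\ii\ip{\theta}{s}\big), & B(\theta)&=\sum q_sm_s\ip{\theta}{s}^2 .
\end{align*}
Then $h(v)=\int_\Omega e^{\psi(\theta)-\ii\ip{\theta}{v-b}}\,\di\theta$.

Express a basis of $\Lambda$ by integer combinations of the $s$ with $m_s\ge K'$. Since $\sqrt{1-\cos}$ is subadditive, this gives $D(\theta)\ge cK'\operatorname{dist}(\theta,\Lambda^*)^2$, that is,
\begin{equation}\label{eq-D}
D(\theta)\ge cK'|\theta|^2\qquad\text{on }\Omega .
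\end{equation}
As $m_s\le K$ outside $\Lambda$, the ridge inequality gives $-\operatorname{Re}\psi\ge\varepsilon D-CK|\theta|^2$. If $C_1$ is large, it follows that $-\operatorname{Re}\psi\ge\varepsilon D/2$ on $\Omega$.
Comparing second order terms at $0$, we obtain $\varepsilon B_0/2\le B\le(M+1)B_0$. Moreover $B_0\ge2D$, so $B\ge\varepsilon D$, and $B\ge cK'|\theta|^2$ on $V$.

Put $g=\int_Ve^{-B/2}\,\di\theta$, so that $g\ge c(\det B_0)^{-1/2}$. We claim that
\begin{equation}\label{eq-int}
\int_\Omega e^{-\varepsilon D/4}\,\di\theta\le Cg .
\end{equation}
By the Cauchy--Binet formula there are linearly independent $s_1,\dots,s_r\in S\cap\Lambda$ with $\det B_0\le C\prod_im_{s_i}$. Keep only these terms in $D$.
The map $\theta\mapsto(\ip{\theta}{s_i})_i$ is a surjective homomorphism from $V/\Lambda^*$ to $(\bR/2\pi\bZ)^r$, and so preserves normalized Haar measure.
Hence the integral is at most a product of one-dimensional integrals, which is at most $C\prod_im_{s_i}^{-1/2}$. This proves \eqref{eq-int}.

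On $\Omega$ we have $|e^\psi-e^{-B/2}|\le\min(2,|\psi+B/2|)\,e^{-\varepsilon D/2}$.
For $|\theta|\le c$, Taylor's formula gives $|\psi+B/2|\le C|\theta|B_0\le C|\theta|D$. For $|\theta|>c$ we use $2\le C|\theta|$. Together with \eqref{eq-D} this yields
\begin{align*}
\big|e^{\psi-\ii\ip{\theta}{v-b}}-e^{-B/2}\big|
&\le C|\theta|\,(1+D+|v-b|)\,e^{-\varepsilon D/2}\\
&\le C\,\frac{1+|v-b|}{\sqrt{K'}}\,e^{-\varepsilon D/4}\qquad\text{on }\Omega .
\end{align*}
Outside $\Omega$ we have $B\ge cK'$, so $e^{-B/2}\le Ce^{-B/4}/\sqrt{K'}$. Integrating these two bounds and using \eqref{eq-int} proves the lemma.
\end{proof}

\begin{proposition}\label{prop-red}
There is $C_0$ with the following property. Say that condition $\mathrm P(K,\eta)$ holds if
\begin{equation}\label{eq-P}
R_n(qm)\ge\eta\,W_n(m)
\end{equation}
for all $S$-groups $\Lambda$, all $n\in\bZ^d$ with $|n|\le C_0K$, and all $x$ with $m_s\le K$ for $s\in S\setminus\Lambda$.
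Let $K_0=1$. Suppose that for $0\le j\le|S|$ we have $0<\eta_j\le1$ and $K_{j+1}\ge\eta_j^{-2}e^{C_0K_j}$, and that $\mathrm P(K_j,\eta_j)$ holds. Then $tq$ is admissible.
\end{proposition}
\begin{proof}
We show that $c_n(tq)\ge0$. We may assume that $n$ lies in the monoid generated by $S$. Choose $x$ by Lemma \ref{la-saddle}.
One of the $|S|+1$ disjoint intervals $(K_j,K_{j+1})$ contains no $m_s$. Call it $(K,K')$ and put $\eta=\eta_j$. If $C_0$ is large, Lemma \ref{la-llt} applies. In its notation,
\begin{equation}\label{eq-split}
x^nc_n(tq)=c_n(qm)=\exp\Big(\sum_{s\in S\cap\Lambda}q_sm_s\Big)\sum_{\sigma\in\cM_n}\frac{(qm)^\sigma}{\sigma!}\,h(n-[\sigma]).
\end{equation}
By the choice of $x$ we have $|n-b|\le CK$, and hence $1+|n-[\sigma]-b|\le CK2^{|\sigma|}$.
By Lemma \ref{la-llt} and \eqref{eq-tail} with $A=2(M+1)$, the last sum in \eqref{eq-split} is at least
\[
g\Big(R_n(qm)-\frac{CKe^{4(M+1)K|S|}}{\sqrt{K'}}\,W_n(m)\Big)\ \ge\ g\big(R_n(qm)-\eta W_n(m)\big),
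\]
provided that $C_0$ is large.
The point $b$ lies in the span of $\Lambda$, and so within distance $C$ of $\Lambda$. Thus, for large $C_0$, the coset $n+\Lambda$ contains a point of norm at most $C_0K$, and \eqref{eq-P} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
Let $p\in\bQ^S$ with $|p_s|\le M$, and let $\varepsilon\le1$. We describe a test that accepts whenever $p$ is admissible, and accepts only if $p+\varepsilon$ is admissible.
Acceptance then implies $\dft(p)\le\varepsilon$, and rejection implies $\dft(p)>0$. Since $|\dft(p)|\le M$, applying the test to finitely many vectors $p+j\varepsilon$, $j\in\bZ$, proves the theorem. We take $t=1$.

Suppose first that $p$ is admissible. Then \eqref{eq-R} holds, by the triangle inequality for $\sum_nc_n(p)x^ne^{\ii\ip{\theta}{n}}$.
We claim that, for $K\in\bN$, condition $\mathrm P(K,2\eta(K))$ holds with a rational $\eta(K)\in(0,1]$ that can be computed from $S,M,\varepsilon,K$.

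Let $\Lambda,n,x$ be as in that condition. We may assume $\cM_n\ne\emptyset$. The function
\[
f(a)=R_n((p+a)m)=\sum_{\sigma\in\bN_0^{S\setminus\Lambda}}\frac{a^{|\sigma|}m^\sigma}{\sigma!}\,R_{n-[\sigma]}(pm)
\]
has non-negative Taylor coefficients by \eqref{eq-coset}. With $A=(M+1)^2/\varepsilon$, the Cauchy--Schwarz inequality gives $f(M+1)^2\le f(\varepsilon)f(A)$.
Let $L$ be the largest value of $\sigma!$ on the finitely many sets $\cM_n^0$ in question. Since $p+M+1\ge1$, we have $f(M+1)\ge W_n(m)/L$.
By \eqref{eq-tail}, $f(A)\le e^{2(A+M)K|S|}W_n(m)$. Hence
\[
R_n(qm)=f(\varepsilon)\ge L^{-2}e^{-2(A+M)K|S|}\,W_n(m),
\]
which proves the claim.

Now let $p$ be arbitrary. Compute integers $K_0=1$ and $K_{j+1}\ge\eta_j^{-2}e^{C_0K_j}$ for $0\le j\le|S|$, where $\eta_j=\eta(K_j)$.
By \eqref{eq-tail} with $A=2(M+1)$, we can compute $J$ such that, in the range of each condition $\mathrm P(K_j,\cdot)$, the terms of $R_n(qm)$ with $|\sigma|>J$ have total absolute value at most $\frac12\eta_jW_n(m)$.
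The test accepts if and only if \eqref{eq-R} holds and, for all $j\le|S|$,
\[
\sum_{\sigma\in\cM_n,\ |\sigma|\le J}\frac{(qm)^\sigma}{\sigma!}\ge\frac32\,\eta_jW_n(m)
\]
holds throughout the range of $\mathrm P(K_j,\cdot)$.
Regard $(\cos\theta_i,\sin\theta_i)$ as points on the unit circle. Then these are finitely many first order statements about real polynomials with rational coefficients, and they are decidable by Tarski's theorem \cite{Tarski}.

If $p$ is admissible, the test accepts by the claim. If the test accepts, then \eqref{eq-R} and all conditions $\mathrm P(K_j,\eta_j)$ hold, so $p+\varepsilon$ is admissible by Proposition \ref{prop-red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
Clearly (ii) implies (i).
Condition (iii) is preserved by positive multiples and by limits, so to deduce it from (i) we may assume that $p$ is admissible. We have just seen that \eqref{eq-R} holds.
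Let $T$ be exposed, with data $\Lambda,n,\ell$, and let $s_0\in T$. By \eqref{eq-coset},
\[
\rho^{-\ell(s_0)}R_n\big((p_sx^s\rho^{\ell(s)})_s\big)\ge0\qquad(0<\rho<1).
\]
As $\rho\to0$, the left side tends to $\sum_{s\in T}p_sx^s$ by dominated convergence. This proves \eqref{eq-F}.

Assume (iii). It suffices to prove (ii) for rational $\varepsilon\le1$. We show that for each $K\ge1$ there is $\eta(K)\in(0,1]$ such that $\mathrm P(K,\eta(K))$ holds for all large $t$.
The numbers $K_j$ in Proposition \ref{prop-red} can then be chosen independently of $t$, and (ii) follows.

Suppose that this fails for some $K$. Then there are fixed $\Lambda$ and $n$ with $\cM_n\ne\emptyset$, and a sequence of pairs $(t,x)$ with $t\to\infty$ and $m_s\le K$ on $S\setminus\Lambda$, along which
\begin{equation}\label{eq-contra}
\limsup R_n(qm)/W_n(m)\le0 .
\end{equation}
All limits below are taken along this sequence. For each coset $\gamma\ne\Lambda$ that meets $S$, put $m_\gamma=\sum_{s\in S\cap\gamma}m_s$.
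After passing to a subsequence, $m^\sigma/m_\gamma$ converges in $[0,\infty]$ for every such $\gamma$ and every $\sigma\in\cM_\gamma$. Call $\gamma$ \emph{negligible} if one of its limits is infinite.

Let $\gamma$ be negligible, say $m^{\sigma^*}/m_\gamma\to\infty$ with $\sigma^*\in\cM_\gamma$, and let $s\in S\cap\gamma$.
For $\sigma\in\cM^0_{n-s}$ we have $\sigma+\sigma^*\in\cM_n$, so
\[
m_sm^\sigma=o(m^{\sigma+\sigma^*})\qquad\text{and}\qquad m^{\sigma+\sigma^*}\le K^{|\sigma+\sigma^*|}W_n(m).
\]
By \eqref{eq-tail} it follows that
\begin{equation}\label{eq-negl}
\sum_{\sigma\in\cM_n,\ \sigma_s\ge1}(M+1)^{|\sigma|}\frac{m^\sigma}{\sigma!}=O\big(m_sW_{n-s}(m)\big)=o\big(W_n(m)\big).
\end{equation}

Next let $\gamma$ be non-negligible. We claim that the non-empty set $T=\{s\in S\cap\gamma:\lim m_s/m_\gamma>0\}$ is exposed.
Fix $s_0\in T$ and write $x^s=e^{-\ip{\xi}{s}}$. Then $\ip{\xi}{s}\ge\log(t/K)\to\infty$ for $s\in S\setminus\Lambda$, and $\ip{\xi}{s-s_0}$ is bounded for $s\in T$.
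For every $\sigma\in\cM_\gamma$ that is not a single jump from $T$ we have $\ip{\xi}{[\sigma]-s_0}\to\infty$. For $|\sigma|=1$ this is the definition of $T$. For $|\sigma|\ge2$ it holds because
\[
m^\sigma/m_{s_0}=t^{|\sigma|-1}e^{-\ip{\xi}{[\sigma]-s_0}}
\]
is bounded. Subtract from $\xi$ its orthogonal projection onto the span of $T-s_0$, which is bounded.
Far enough along the sequence, this gives a linear form $\ell$ that is positive on $S\setminus\Lambda$, is constant on $T$, and satisfies $\ell([\sigma])>\ell(s_0)$ for the finitely many other $\sigma\in\cM_\gamma^0$.
A non-minimal element of $\cM_\gamma$ has a strictly larger value than a minimal element below it. So $T$ is exposed.
Now \eqref{eq-F} gives $\sum_{s\in T}p_sm_s\ge0$, and therefore eventually
\begin{equation}\label{eq-nonnegl}
\sum_{s\in S\cap\gamma}q_sm_s\ge\frac\varepsilon2\,m_\gamma .
\end{equation}

Define $q'_s=\varepsilon/2$ on the negligible cosets and $q'_s=q_s$ elsewhere. By \eqref{eq-negl}, $R_n(qm)=R_n(q'm)+o(W_n(m))$.
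By the multinomial theorem, $R_n(y)$ is a power series with non-negative coefficients in the sums $\sum_{s\in S\cap\gamma}y_s$. Hence \eqref{eq-nonnegl} gives eventually
\[
R_n(q'm)\ge R_n(\varepsilon m/2)\ge W_n(m)\min_{\sigma\in\cM_n^0}\frac{(\varepsilon/2)^{|\sigma|}}{\sigma!}.
\]
This contradicts \eqref{eq-contra}.
\end{proof}

\section{Proof of Theorem \ref{thm-gen}}

Call $\nu$ \emph{eventually admissible} if $t\nu$ is admissible for all large $t$. We first deduce the discrete case from Theorem \ref{thm-cone}.

\begin{lemma}\label{la-disc}
Let $\nu$ be a finite discrete signed measure with $\int(1-\cos zx)\,\nu(\di x)\ge0$ for all $z$. Then $\nu$ is a limit in total variation of finitely supported, eventually admissible measures.
\end{lemma}
\begin{proof}
Let $\eta>0$, and choose a finitely supported $\nu_0$ with $\|\nu-\nu_0\|\le\eta$. Its support lies in a subgroup of $\bR$ that we identify with $\bZ^d$, $d\ge1$.
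Let $u_L$ be the uniform distribution on $\{-L,\dots,L\}^d$. For $\xi\in\bR^d$ and $\theta\in[-\pi,\pi]^d$ put
\[
\rho(\xi,\theta)=\int e^{\ip{\xi}{s}}\big(1-\cos\ip{\theta}{s}\big)\,\nu_0(\di s),
\]
and define $\rho_L$ in the same way with $u_L$. We show that $\rho+6\eta\rho_L\ge0$ for large $L$. The constants below do not depend on $L$.

Clearly $\rho\ge-Ce^{C|\xi|_1}|\theta|^2$. By Kronecker's theorem the characters $s\mapsto e^{\ii zs}$ are dense in the dual of $\bZ^d$, so $\rho(0,\theta)\ge-2\eta$. Hence there is $r>0$ such that $\rho\ge-\min(3\eta,C|\theta|^2)$ for $|\xi|_1\le r$.

By symmetry, $\rho_L(\xi,\theta)\ge\rho_L(0,\theta)=1-\prod_iD_L(\theta_i)$, where $D_L(y)$ is the mean of $\cos jy$ over $|j|\le L$.
We have $0\le D_L(y)\le1-cL^2y^2$ for $|y|\le2\pi/(2L+1)$, and $|D_L(y)|\le1/2$ on the rest of $[-\pi,\pi]$. So $\rho_L\ge\min(1/2,cL^2|\theta|^2)$, which settles the range $|\xi|_1\le r$.

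For $|\xi|_1>r$, keep in $\rho_L$ only a corner $v$ of the box with $\ip{\xi}{v}=L|\xi|_1$, together with its $d$ neighbours $v^{(i)}$ in the box. Since
\[
1-\cos\theta_i\le2(1-\cos\ip{\theta}{v})+2(1-\cos\ip{\theta}{v^{(i)}}),
\]
we get $\rho_L\ge cL^{-d}e^{(L-1)|\xi|_1}|\theta|^2$. For large $L$ this settles the remaining range.

Thus, for large $L$, the measure $\nu_0+6\eta u_L$ lives on the box and satisfies \eqref{eq-R} with $S=\{-L,\dots,L\}^d\setminus\{0\}$. As $S=-S$, there are no exposed sets.
By Theorem \ref{thm-cone}, $\nu_0+7\eta u_L$ is eventually admissible, and its distance from $\nu$ is at most $8\eta$.
\end{proof}

For the absolutely continuous part we use the theorem of Wiener and Pitt in the form \cite[Thm.~2.1]{BK}: a finite complex measure without continuous singular part whose Fourier transform is bounded away from zero has a convolution inverse. (Its discrete part is non-zero by the Riemann--Lebesgue lemma.)
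Consequently, the spectral radius of a measure $\kappa$ without continuous singular part is at most $\sup_z|\widehat\kappa(z)|$.

\begin{proof}[Proof of Theorem \ref{thm-gen}]
Clearly (ii) implies (i).
If a finite signed measure $\nu$ is admissible, then so is its discrete part $\nu_{\mathrm d}$, because the discrete part of $\cE(\nu)$ is a positive multiple of $\cE(\nu_{\mathrm d})$. Both inequalities in (iii) then say that a characteristic function has modulus at most one.
They are preserved by positive multiples and by limits in total variation, so (i) implies (iii).

Assume (iii) and let $0<\varepsilon<1$. It suffices to find an eventually admissible $\nu''$ without continuous singular part such that $\|\nu''-\nu\|<2\varepsilon$, since we can then take $\beta=|\nu''-\nu|$. For discrete $\nu$, Lemma \ref{la-disc} provides a discrete $\nu''$.

In general put $\eta=\varepsilon/40$. By Lemma \ref{la-disc} there is $\nu'=\nu'_{\mathrm d}+f(x)\,\di x$ with $\|\nu'-\nu\|\le\eta$, where $\nu'_{\mathrm d}$ is finitely supported and eventually admissible, and $f$ is bounded with compact support.
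Let $\kappa_t=\cE(t\nu')$. By (iii), $|\widehat{\kappa_1}|\le e^{2\eta}$. So the spectral radius of $\kappa_1$ is at most $e^{2\eta}$, and $\|\kappa_n\|<e^{3\eta n}$ for some $n\in\bN$.
The norm $\|\kappa\|_L=\int e^{|x|/L}\,|\kappa|(\di x)$ is submultiplicative, and $\|\kappa_n\|_L\to\|\kappa_n\|$ as $L\to\infty$. Hence, for large $L$,
\begin{equation}\label{eq-growth}
\|\kappa_t\|_L\le Ce^{3\eta t}\qquad(t\ge0).
\end{equation}
Here and below, constants do not depend on $t$.

Let $g(x)=e^{-|x|/L}/(2L)$. Then $e^{-|y|/L}g(x)\le g(x-y)\le e^{|y|/L}g(x)$, and the same holds for every convolution power $g^{*k}$, $k\ge1$. In particular $|\kappa*g|\le\|\kappa\|_L\,g$.
Since $\kappa_s(\bR)=1$, we can also fix $L$ so large that
\begin{equation}\label{eq-smooth}
\kappa_s*g\ge\Big(1-\int(e^{|y|/L}-1)\,|\kappa_s|(\di y)\Big)g\ge e^{-\eta}g\qquad(0\le s\le2/\varepsilon).
\end{equation}
Put $\nu''=\nu'+\varepsilon g(x)\,\di x$. With $\pi_k=e^{-\varepsilon t}(\varepsilon t)^k/k!$ we have
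\begin{equation}\label{eq-poisson}
\cE(t\nu'')=\pi_0\kappa_t+\sum_{k\ge1}\pi_k\,\kappa_t*g^{*k}.
\end{equation}
Let $t$ be large and $j=\lfloor\varepsilon t\rfloor$. For $k\ge\varepsilon t/2$, inequality \eqref{eq-smooth} gives
\[
\kappa_t*g^{*k}=(\kappa_{t/k}*g)^{*k}\ge e^{-\eta k}g^{*k}.
\]
So these terms of \eqref{eq-poisson} are non-negative, and the one with $k=j$ is at least $c\,t^{-1/2}e^{-\eta t}g^{*j}$.

We show that this term dominates the possibly negative ones. The discrete part $\kappa_t^{\mathrm d}$ of $\kappa_t$ is a positive multiple of $\cE(t\nu'_{\mathrm d})$, and so is non-negative. By Duhamel's formula,
\[
\kappa_t-\kappa_t^{\mathrm d}=\int_0^t\kappa_s*f*\kappa_{t-s}^{\mathrm d}\,\di s .
\]
Since $|f|\le Cg$, the density of this measure is bounded in absolute value by $Cte^{3\eta t}g$, by \eqref{eq-growth}. Likewise $|\kappa_t*g^{*k}|\le Ce^{3\eta t}g^{*k}$ for $k\ge1$.
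For $1\le k<j$, let $Y$ have density $g^{*(j-k)}$. Then $\mathbb E|Y|\le L\sqrt{2j}$, so Jensen's inequality gives
\[
g^{*j}\ge g^{*k}\,\mathbb Ee^{-|Y|/L}\ge e^{-\sqrt{2j}}g^{*k}.
\]
Finally, $\sum_{k<\varepsilon t/2}\pi_k\le e^{-\varepsilon t/8}$ by Chernoff's bound. Hence the absolutely continuous part of the terms with $0\le k<\varepsilon t/2$ has a density bounded in absolute value by
\[
Ct\exp\big(3\eta t+\sqrt{2j}-\varepsilon t/8\big)\,g^{*j}.
\]
As $4\eta<\varepsilon/8$, this is smaller than $c\,t^{-1/2}e^{-\eta t}g^{*j}$ for large $t$. Thus $\cE(t\nu'')\ge0$ for all large $t$, and $\|\nu''-\nu\|\le\varepsilon+\eta<2\varepsilon$.
\end{proof}

\end{document}
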